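\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dR}{\mathbb{R}^d}
\newcommand{\dZ}{\mathbb{Z}^d}
\newcommand{\dNN}{\mathbb{N}_0^d}
\newcommand{\dm}{\mathsf{M}}
\newcommand{\ddm}{d_{\mathsf{M}}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\td}{\boldsymbol{\delta}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\bo}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\vmo}{vm}

\begin{document}

\title[Quasi-tight Framelets via Lagrange's Identity]{Quasi-tight Framelets from Arbitrary Refinable Functions via Lagrange's Identity}
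\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao and Han proved that, for any dilation matrix, a real low-pass filter with the basic sum rule can be completed to a quasi-tight framelet filter bank in two ways: by two-tap directional filters, or by filters with the highest possible order of vanishing moments. We derive both theorems from a single scalar identity of Lagrange type. Split the low-pass filter into pieces, each supported in one coset. The identity says that the reflected pairwise differences of the pieces cancel all aliasing. The splitting into single coefficients gives the directional theorem. The splitting into whole cosets, followed by one Taylor expansion, gives the theorem on vanishing moments. Neither matrices of trigonometric polynomials nor recursive algorithms are needed. As a by-product, every high-pass filter can be supported in a translate of the smallest box containing the support of the low-pass filter.
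\end{abstract}

\maketitle

\section{Introduction and Motivations}

To derive a multivariate tight framelet from a given refinable function, one has to solve a problem on sums of squares of trigonometric polynomials. Diao and Han \cite{dh} showed that this obstacle disappears once each generator is allowed to carry a sign. The purpose of this paper is to give a simpler proof of their two main theorems. We begin with the notation needed to state them.

Let $\dm$ be a $d\times d$ \emph{dilation matrix}, that is, an integer matrix with all eigenvalues outside the closed unit disk. Put
\[
\ddm:=|\det \dm|,\qquad
\Gamma_\dm=\{\gamma_1,\ldots,\gamma_{\ddm}\}:=[\dm[0,1)^d]\cap\dZ,\qquad
\Omega_\dm:=[(\dm^\tp)^{-1}\dZ]\cap[0,1)^d.
\]
Let $\td(0):=1$, $\td(x):=0$ for $x\ne0$, and $\td_\alpha:=\td(\cdot-\alpha)$. For $\omega\in\Omega_\dm$ and $k\in\dZ$, the orthogonality relations for the characters of $\dZ/\dm\dZ$ read
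\begin{equation}\label{orth}
\frac1{\ddm}\sum_{\gamma\in\Gamma_\dm}e^{-2\pi i\gamma\cdot\omega}=\td(\omega),\qquad
\frac1{\ddm}\sum_{\eta\in\Omega_\dm}e^{2\pi ik\cdot\eta}=
\begin{cases}1,&k\in\dm\dZ,\\0,&k\notin\dm\dZ.\end{cases}
\end{equation}

In this paper a \emph{filter} is always a finitely supported \emph{real-valued} sequence $u$ on $\dZ$. Its symbol is $\wh u(\xi):=\sum_k u(k)e^{-ik\cdot\xi}$ and its coset sequences are $u^{[\gamma]}:=u(\gamma+\dm\,\cdot)$. All $\bo$-terms refer to $\xi\to0$. A filter or a compactly supported function $u$ has \emph{order $m$ vanishing moments} if $\wh u(\xi)=\bo(\|\xi\|^m)$, and $\vmo(u)$ is the largest such integer $m$. For a low-pass filter $a$, the \emph{order of sum rules} $\sr(a,\dm)$ is the largest integer $m$ with $\wh a(\xi+2\pi\omega)=\bo(\|\xi\|^m)$ for all $\omega\in\Omega_\dm\setminus\{0\}$. The \emph{basic sum rule} asks that $\sum_k a^{[\gamma]}(k)=\ddm^{-1}$ for all $\gamma\in\Gamma_\dm$. By \eqref{orth} this is the same as
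\begin{equation}\label{sr:one}
\wh a(2\pi\omega)=\td(\omega),\qquad\omega\in\Omega_\dm.
\end{equation}

Given filters $a,b_1,\ldots,b_s$ and signs $\eps_1,\ldots,\eps_s\in\{-1,1\}$, one calls $\{a;b_1,\ldots,b_s\}_{(\eps_1,\ldots,\eps_s)}$ a \emph{quasi-tight $\dm$-framelet filter bank} if
\begin{equation}\label{qtffb}
\ol{\wh a(\xi)}\,\wh a(\xi+2\pi\omega)+\sum_{\ell=1}^s\eps_\ell\,\ol{\wh{b_\ell}(\xi)}\,\wh{b_\ell}(\xi+2\pi\omega)=\td(\omega),\qquad\xi\in\dR,\ \omega\in\Omega_\dm.
\end{equation}
The equations with $\omega\ne0$ express the cancellation of aliasing. When $\wh a(0)=1$, the formulas
\begin{equation}\label{phi:psi}
\wh\phi(\xi):=\prod_{j=1}^\infty\wh a((\dm^\tp)^{-j}\xi),\qquad
\wh{\psi^\ell}(\dm^\tp\xi):=\wh{b_\ell}(\xi)\wh\phi(\xi),\quad \ell=1,\ldots,s,
\end{equation}
define compactly supported distributions, and $\psi^\ell$ has the same order of vanishing moments as $b_\ell$ because $\wh\phi(0)=1$. Write $\psi^\ell_{j,k}:=\ddm^{j/2}\psi^\ell(\dm^j\cdot-k)$. Then $\{\phi;\psi^1,\ldots,\psi^s\}_{(\eps_1,\ldots,\eps_s)}$ is a \emph{quasi-tight $\dm$-framelet} in $L_2(\dR)$ if the functions $\phi(\cdot-k)$ and $\psi^\ell_{j,k}$, with $j\ge0$, $k\in\dZ$ and $1\le\ell\le s$, form a frame of $L_2(\dR)$ and
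\[
f=\sum_{k\in\dZ}\langle f,\phi(\cdot-k)\rangle\phi(\cdot-k)+\sum_{j=0}^\infty\sum_{\ell=1}^s\sum_{k\in\dZ}\eps_\ell\langle f,\psi^\ell_{j,k}\rangle\psi^\ell_{j,k},\qquad f\in L_2(\dR),
\]
with unconditional convergence. A filter bank or framelet is \emph{tight} if all its signs equal $1$.

Exactly as in \cite{dh}, we pass from filters to functions by the standard extension principles; see \cite[Theorems~7.1.6--7.1.8]{hanbook} and \cite[Theorem~2.3]{han03}. They state the following for filters satisfying $\wh a(0)=1$ and \eqref{qtffb}.
\begin{enumerate}
\item[(E1)] If $\phi\in L_2(\dR)$ and $\wh{b_\ell}(0)=0$ for all $\ell$, then $\{\phi;\psi^1,\ldots,\psi^s\}_{(\eps_1,\ldots,\eps_s)}$ is a quasi-tight $\dm$-framelet in $L_2(\dR)$.
\item[(E2)] If all $\eps_\ell=1$, then $\phi\in L_2(\dR)$ and $\{\phi;\psi^1,\ldots,\psi^s\}$ is a tight $\dm$-framelet in $L_2(\dR)$.
\end{enumerate}
These are the only results on framelets that our proofs use. They say nothing about the existence of filters satisfying \eqref{qtffb}, which is the content of the following two theorems.

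\begin{theorem}[{\cite[Theorem~1]{dh}}]\label{thm:dir}
Let $\dm$ be a $d\times d$ dilation matrix and let $a$ be a filter satisfying \eqref{sr:one}. There is a quasi-tight $\dm$-framelet filter bank $\{a;b_1,\ldots,b_s\}_{(\eps_1,\ldots,\eps_s)}$ in which each $b_\ell$ is a real multiple of $\td_\alpha-\td_\beta$ for some $\alpha,\beta\in\supp(a)$. Moreover:
\begin{enumerate}
\item[(1)] If $\phi\in L_2(\dR)$, then \eqref{phi:psi} defines a compactly supported quasi-tight $\dm$-framelet in $L_2(\dR)$.
\item[(2)] If $\ol{\wh{a^{[\gamma]}}}\,\wh{a^{[\gamma']}}$ has nonnegative coefficients for all $\gamma,\gamma'\in\Gamma_\dm$ (in particular, if $a\ge0$), then all signs can be taken to be $1$, and \eqref{phi:psi} defines a tight $\dm$-framelet in $L_2(\dR)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{dh}}]\label{thm:vm}
Let $\dm$ be a $d\times d$ dilation matrix and let $a$ be a filter satisfying \eqref{sr:one}. Put $\wh{u_a}:=1-|\wh a|^2$ and $m:=\min(\sr(a,\dm),\frac12\vmo(u_a))$. Then $m\ge1$, and there is a quasi-tight $\dm$-framelet filter bank $\{a;b_1,\ldots,b_s\}_{(\eps_1,\ldots,\eps_s)}$ in which each $b_\ell$ has order $m$ vanishing moments. If $\phi\in L_2(\dR)$, then \eqref{phi:psi} defines a compactly supported quasi-tight $\dm$-framelet in $L_2(\dR)$ in which each $\psi^\ell$ has order $m$ vanishing moments.
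\end{theorem}

Letting $\xi\to0$ in \eqref{qtffb} shows that this order $m$ cannot be improved.

Let us review the existing proofs. In \cite{dh}, equation \eqref{qtffb} is converted into a factorization problem for a $\ddm\times\ddm$ Hermitian matrix of trigonometric polynomials. Theorem~\ref{thm:dir} is obtained by removing the terms of this matrix recursively. Theorem~\ref{thm:vm} is proved twice. The first proof, which is the simplest we know of in the literature, decomposes the determinant of the matrix by means of \cite[Theorem~3, Corollary~4, Lemmas~5 and~6]{dh}. It then adapts a construction of Lai and St\"ockler \cite{ls06} and verifies it by a computation with coset matrices. The resulting filters are long, which is one reason why \cite[Lemma~7 and Theorem~8]{dh} give a second proof through a linear system for unknown matrices. The later work on refinable vector functions \cite{hl} and on interpolatory filters \cite{lu} also proceeds by matrix factorization.

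We work with \eqref{qtffb} as it stands. Lemma~\ref{lem:key} below cancels all the aliasing by explicit filters, and its proof is the expansion of one double sum. In the setting of Theorem~\ref{thm:dir} these filters already complete the filter bank. In the setting of Theorem~\ref{thm:vm} they leave only the equation with $\omega=0$, which Taylor's formula solves.

Several ingredients have precedents. The algebra in Lemma~\ref{lem:key} is that of the classical Lagrange identity. For $\dm=2I_d$ and positive coefficients, its two-tap case is due to Atreas, Karantzas, Papadakis and Stavropoulos \cite[Section~2]{akps}, who extended the Haar and box spline framelets of Han, Li and Zhuang \cite{hlz}. Our proof of Theorem~\ref{thm:dir} is a signed version of theirs. For $\ddm=2$, the coset case of the lemma is the familiar alternating flip (see \cite{daubook,hjsz}), which Selesnick \cite{sel} combined in dimension one with an undecimated channel. Our proof of Theorem~\ref{thm:vm} extends that design to all dilation matrices. The reduction to one scalar function goes back to \cite{ls06}. Lemma~\ref{lem:sos} and the use of polarization for it come from \cite[Lemma~6]{dh}; we give a shorter, direct proof. What we add is the observation that pairwise differences, once reflected, cancel aliasing for pieces of any size, and that for whole cosets the sum rules are precisely their vanishing moments.

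The paper is organized as follows. Section~2 contains the identity and the proof of Theorem~\ref{thm:dir}. In Section~3 we prove Theorem~\ref{thm:vm} and bound the supports of the filters. Section~4 gives two examples with vanishing moments and some closing comments.

\section{Proof of Theorem~\ref{thm:dir} and an Example of a Directional Filter Bank}

Both theorems rest on the following identity.

\begin{lemma}\label{lem:key}
Let $\alpha_1,\ldots,\alpha_N\in\dZ$ and $w_1,\ldots,w_N\in\R$ satisfy
\begin{equation}\label{weights}
\sum_{j=1}^N w_je^{-2\pi i\alpha_j\cdot\omega}=\td(\omega),\qquad\omega\in\Omega_\dm.
\end{equation}
Let $a=\sum_{j=1}^Nw_jp_j$, where $p_j$ is a filter supported in $\alpha_j+\dm\dZ$, and define the reflected differences
\[
h_{j,k}:=(p_j-p_k)(\alpha_j+\alpha_k-\cdot).
\]
Then, for all $\xi\in\dR$ and $\omega\in\Omega_\dm$,
\begin{equation}\label{key}
\ol{\wh a(\xi)}\,\wh a(\xi+2\pi\omega)+\sum_{j<k}w_jw_k\,\ol{\wh{h_{j,k}}(\xi)}\,\wh{h_{j,k}}(\xi+2\pi\omega)=\td(\omega)\sum_{j=1}^Nw_j|\wh{p_j}(\xi)|^2.
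\end{equation}
\end{lemma}

\begin{proof}
Put $P_j:=\wh{p_j}(\xi)$ and $\chi_j:=e^{-2\pi i\alpha_j\cdot\omega}$. The support condition gives $\wh{p_j}(\xi+2\pi\omega)=\chi_jP_j$. Since $\wh{h_{j,k}}(\xi)=e^{-i(\alpha_j+\alpha_k)\cdot\xi}\,(\ol{P_j}-\ol{P_k})$, we get
\[
\ol{\wh{h_{j,k}}(\xi)}\,\wh{h_{j,k}}(\xi+2\pi\omega)
=(P_j-P_k)\chi_j\chi_k\big(\ol{\chi_jP_j}-\ol{\chi_kP_k}\big)
=\chi_k\ol{P_j}(P_j-P_k)+\chi_j\ol{P_k}(P_k-P_j).
\]
The last two terms are exchanged by swapping $j$ and $k$, and they vanish for $j=k$. So the sum over $j<k$ in \eqref{key} equals
\[
\sum_{j,k=1}^Nw_jw_k\chi_k\ol{P_j}(P_j-P_k)
=\Big(\sum_kw_k\chi_k\Big)\Big(\sum_jw_j|P_j|^2\Big)-\Big(\sum_jw_j\ol{P_j}\Big)\Big(\sum_kw_k\chi_kP_k\Big).
\]
The first factor on the right is $\td(\omega)$ by \eqref{weights}, and the last product is $\ol{\wh a(\xi)}\,\wh a(\xi+2\pi\omega)$.
\end{proof}

We first split $a$ into its single coefficients.

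\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Let $\alpha_1,\ldots,\alpha_N$ be the points of $\supp(a)$, and take $w_j:=a(\alpha_j)$ and $p_j:=\td_{\alpha_j}$. Then \eqref{weights} is \eqref{sr:one}, we have $h_{j,k}=\td_{\alpha_k}-\td_{\alpha_j}$, and the right-hand side of \eqref{key} is $\td(\omega)$. Thus \eqref{key} is exactly \eqref{qtffb} for the filters
\[
\sqrt{|a(\alpha)a(\beta)|}\,(\td_\alpha-\td_\beta)\quad\text{with signs}\quad\operatorname{sgn}(a(\alpha)a(\beta)),
\]
one for each two-element subset $\{\alpha,\beta\}$ of $\supp(a)$. Item (1) follows from (E1).

For item (2) we collect equal terms. With $h=\td_\alpha-\td_\beta$, the product $\ol{\wh h(\xi)}\,\wh h(\xi+2\pi\omega)$ depends only on the set $\{\alpha,\beta\}$, and does not change when this set is translated by an element of $\dm\dZ$. We may therefore keep one subset $\{\alpha,\beta\}$ of $\supp(a)$ from each translation class, and replace its weight $a(\alpha)a(\beta)$ by the total weight of the class,
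\[
W(\alpha,\beta):=\sum_{k\in\dZ}a(\alpha+\dm k)\,a(\beta+\dm k).
\]
Classes with $W=0$ are dropped. If $\alpha=\gamma+\dm q$ and $\beta=\gamma'+\dm q'$ with $\gamma,\gamma'\in\Gamma_\dm$ and $q,q'\in\dZ$, then $W(\alpha,\beta)$ is the coefficient of $e^{-i(q'-q)\cdot\xi}$ in $\ol{\wh{a^{[\gamma]}}(\xi)}\,\wh{a^{[\gamma']}}(\xi)$. Under the hypothesis of item (2), all the signs are therefore $1$, and (E2) applies.
\end{proof}

\begin{example}\label{ex:1d}
Let $d=1$, $\dm=2$ and $a=\frac1{32}\{-1,0,9,16,9,0,-1\}_{[-3,3]}$. There are seven classes, with weights
\[
W(0,\pm1)=\tfrac9{64},\quad W(0,\pm3)=-\tfrac1{64},\quad W(-1,1)=\tfrac{63}{1024},
\]
\[
W(-1,3)=-\tfrac{18}{1024},\quad W(-3,3)=\tfrac1{1024}.
\]
Up to even shifts and factors $\pm1$, this gives the seven filters of \cite[Example~2]{dh}.
\end{example}

\section{Quasi-tight Framelets with the Highest Order of Vanishing Moments}

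For Theorem~\ref{thm:vm} we need one auxiliary fact. We use the usual multi-index notation, and write $[n,n']:=[n_1,n_1']\times\cdots\times[n_d,n_d']$ for $n,n'\in\dZ$.

\begin{lemma}\label{lem:sos}
Let $m$ be a positive integer and let $u$ be a filter such that $\wh u$ is real-valued and $\wh u(\xi)=\bo(\|\xi\|^{2m})$. Then $\wh u=\sum_{\ell=1}^t\eps_\ell|\wh{u_\ell}|^2$ for some signs $\eps_\ell\in\{-1,1\}$ and filters $u_\ell$ with order $m$ vanishing moments.
\end{lemma}

\begin{proof}
Choose $n\in\dNN$ with $\supp(u)\subseteq[-n,n]$. Then $e^{-in\cdot\xi}\wh u(\xi)$ is a polynomial in $e^{-i\xi_1},\ldots,e^{-i\xi_d}$ with real coefficients. Expand it about $(1,\ldots,1)$:
\[
e^{-in\cdot\xi}\wh u(\xi)=\sum_{0\le\nu\le2n}c_\nu y^\nu,\qquad y:=(e^{-i\xi_1}-1,\ldots,e^{-i\xi_d}-1),\quad c_\nu\in\R.
\]
Only terms with $|\nu|\ge2m$ occur. Indeed, $y=-i\xi+\bo(\|\xi\|^2)$, so the nonzero terms of lowest degree in $y$ give nonzero Taylor terms of the same degree in $\xi$. For each occurring $\nu$, write $\nu=\lambda+\mu$ with $\lambda,\mu\in\dNN$ and $|\lambda|,|\mu|\ge m$, and put
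\[
f_\nu:=e^{-in\cdot\xi}\,\ol{y^\lambda},\qquad g_\nu:=c_\nu y^\mu.
\]
Both are trigonometric polynomials with real coefficients, both are $\bo(\|\xi\|^m)$, and $\wh u=\sum_\nu\ol{f_\nu}\,g_\nu$. Taking real parts gives
\[
\wh u=\sum_\nu\Big(\big|\tfrac12(f_\nu+g_\nu)\big|^2-\big|\tfrac12(f_\nu-g_\nu)\big|^2\Big).\qedhere
\]
\end{proof}

We now split $a$ into whole cosets.

\begin{proof}[Proof of Theorem~\ref{thm:vm}]
By \eqref{sr:one} we have $\sr(a,\dm)\ge1$ and $\wh{u_a}(0)=0$. Since $\wh{u_a}$ is an even function, $\vmo(u_a)$ is even. Hence $m$ is a positive integer.

In Lemma~\ref{lem:key} take $N:=\ddm$, $\alpha_j:=\gamma_j$ and $w_j:=\ddm^{-1}$, and let $p_j$ equal $\ddm a$ on $\gamma_j+\dm\dZ$ and zero elsewhere. The first relation in \eqref{orth} is \eqref{weights}. The second, together with the sum rules, gives
\[
\wh{p_j}(\xi)=\sum_{\eta\in\Omega_\dm}e^{2\pi i\gamma_j\cdot\eta}\,\wh a(\xi+2\pi\eta)=\wh a(\xi)+\bo(\|\xi\|^m).
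\]
So the filters $b_{j,k}:=\ddm^{-1}(p_j-p_k)(\gamma_j+\gamma_k-\cdot)$ have order $m$ vanishing moments. Define the filter $u$ by
\begin{equation}\label{u}
\wh u(\xi):=1-|\wh a(\xi)|^2-\sum_{j<k}|\wh{b_{j,k}}(\xi)|^2=\bo(\|\xi\|^{2m}).
\end{equation}
By Lemma~\ref{lem:key} for $\omega\ne0$, and by \eqref{u} for $\omega=0$,
\begin{equation}\label{part1}
\ol{\wh a(\xi)}\,\wh a(\xi+2\pi\omega)+\sum_{j<k}\ol{\wh{b_{j,k}}(\xi)}\,\wh{b_{j,k}}(\xi+2\pi\omega)=\td(\omega)\big(1-\wh u(\xi)\big).
\end{equation}
Write $\wh u=\sum_{\ell=1}^t\eps_\ell|\wh{u_\ell}|^2$ as in Lemma~\ref{lem:sos}, and take all the shifts $v_{\ell,\gamma}:=\ddm^{-1/2}u_\ell(\cdot-\gamma)$ with $\gamma\in\Gamma_\dm$. They also have order $m$ vanishing moments, and by the first relation in \eqref{orth},
\begin{equation}\label{part2}
\sum_{\ell,\gamma}\eps_\ell\,\ol{\wh{v_{\ell,\gamma}}(\xi)}\,\wh{v_{\ell,\gamma}}(\xi+2\pi\omega)
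=\td(\omega)\sum_\ell\eps_\ell\,\ol{\wh{u_\ell}(\xi)}\,\wh{u_\ell}(\xi+2\pi\omega)=\td(\omega)\,\wh u(\xi).
\end{equation}
The sum of \eqref{part1} and \eqref{part2} is \eqref{qtffb} for the high-pass filters $b_{j,k}$, $j<k$, with sign $1$ and $v_{\ell,\gamma}$ with sign $\eps_\ell$. The statement about functions follows from (E1) and \eqref{phi:psi}.
\end{proof}

The same construction avoids the long filters that were a concern in \cite[Section~3]{dh}. For interpolatory filters, related support estimates appear in \cite[Section~2]{lu}.

\begin{cor}\label{cor:supp}
Suppose that $\supp(a)$ lies in a translate of the box $[0,n]$, where $n\in\dNN$. Then the filter bank in Theorem~\ref{thm:vm} can be chosen so that each high-pass filter is supported in a translate of $[0,n]$.
\end{cor}

\begin{proof}
The filter $b_{j,k}$ is supported in $\gamma_j+\gamma_k-\supp(a)$, and hence in a translate of $[0,n]$. By \eqref{u} we then have $\supp(u)\subseteq[-n,n]$, so this $n$ may be used in the proof of Lemma~\ref{lem:sos}. There we choose the splitting $\nu=\lambda+\mu$ as follows. List the $|\nu|$ factors of $y^\nu=y_1^{\nu_1}\cdots y_d^{\nu_d}$ in order, and assign them alternately to $y^\lambda$ and $y^\mu$. Then $|\lambda|,|\mu|\ge\lfloor|\nu|/2\rfloor\ge m$, and $\lambda_r,\mu_r\le\lceil\nu_r/2\rceil\le n_r$ for $r=1,\ldots,d$. The coefficients of $f_\nu$ and $g_\nu$ are supported in $[n-\lambda,n]$ and $[0,\mu]$, respectively. Both boxes lie in $[0,n]$, and so every $u_\ell$ is supported in $[0,n]$.
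\end{proof}

\section{Examples of Filter Banks with Vanishing Moments}

By \eqref{key} with $\omega=0$, the remainder in \eqref{u} is $\wh u=1-\ddm^{-1}\sum_j|\wh{p_j}|^2$. Any decomposition of $\wh u$ with the properties in Lemma~\ref{lem:sos} may be used, and for small filters one can often be found by inspection.

\begin{example}
For the filter of Example~\ref{ex:1d} we have $m=2$, $\wh{p_1}=1$ and $\wh{p_2}(\xi)=\frac12\cos\xi\,(3-\cos^2\xi)$. Hence $\wh u(\xi)=\frac38\sin^4\xi+\frac18\sin^6\xi$. We obtain a tight $2$-framelet filter bank with the five high-pass filters
\[
\wh{b_1}(\xi)=\tfrac14e^{-i\xi}(1-\cos\xi)^2(2+\cos\xi),\qquad
\wh{b_2}(\xi)=\tfrac{\sqrt3}4\sin^2\xi,\qquad
\wh{b_3}(\xi)=\tfrac i4\sin^3\xi,
\]
$b_4=b_2(\cdot-1)$ and $b_5=b_3(\cdot-1)$. All have real coefficients and order $2$ vanishing moments.
\end{example}

\begin{example}
Let $c_r:=\cos\xi_r$ for $r=1,2$, and consider the quincunx filter of \cite[Example~6]{dh},
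\[
\dm=\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad\wh a(\xi)=\tfrac14(3+c_1+c_2-c_1c_2),\qquad m=2.
\]
With $\gamma_1=0$ and $\gamma_2=(1,0)^\tp$ we find
\[
\wh{p_1}=\tfrac12(3-c_1c_2),\qquad\wh{p_2}=\tfrac12(c_1+c_2),\qquad
\wh u=-\tfrac18(1-c_1c_2)^2-\tfrac18(c_1-c_2)^2.
\]
Therefore $\{a;b_1,\ldots,b_5\}_{(1,-1,-1,-1,-1)}$ is a quasi-tight $\dm$-framelet filter bank, where
\[
\wh{b_1}=\tfrac14e^{-i\xi_1}(3-c_1-c_2-c_1c_2),\qquad\wh{b_2}=\tfrac14(1-c_1c_2),\qquad\wh{b_3}=\tfrac14(c_1-c_2),
\]
$b_4=b_2(\cdot-\gamma_2)$ and $b_5=b_3(\cdot-\gamma_2)$. Each high-pass filter has order $2$ vanishing moments and, like $a$, fits in a $3\times3$ array. The filter bank given for this $a$ in \cite{dh} has seven high-pass filters.
\end{example}

We close with a comment on the number of generators, which we have not tried to minimize. From $t$ signed squares, the proof of Theorem~\ref{thm:vm} produces $\binom{\ddm}2+t\,\ddm$ high-pass filters, whereas the first construction in \cite{dh} produces $\ddm+t$ filters with larger supports. It would be interesting to know how few high-pass filters suffice under the support constraint of Corollary~\ref{cor:supp}.

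\end{document}
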